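\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{\bf Reverse Sobolev inequalities of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
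\maketitle

{\noindent\small{\bf Abstract:}
We prove that the conformally invariant reverse Sobolev inequality holds on the circle in every order, the case left open by Frank, K\"onig and Tang. On spheres of all dimensions we find the exact range of admissible exponents and bound the diameter by the total $Q$-curvature. On closed three-manifolds we show that the necessary condition of Hang and Yang for the Paneitz--Sobolev inequality is also sufficient.

\medskip
\noindent{\bf 2020 MSC:} 46E35, 53C18 (26D10, 58J40)\par}

\section{Introduction}

Lieb \cite{Lieb} and Beckner \cite{Beckner} found the sharp conformally invariant Sobolev inequalities on spheres for operators whose order does not exceed the dimension. For operators of higher order the Sobolev exponent is negative, and it is not clear in advance that any inequality survives. Such \emph{reverse} inequalities were proved by Exner--Harrell--Loss \cite{EHL} on the circle, by Yang--Zhu \cite{YZ} and Hang--Yang \cite{HY1} for the Paneitz operator on $\Sp^3$, and by Hang \cite{Hang} in orders $n+1$ and $n+3$ on $\Sp^n$ with $n$ odd. Chen and Zhang \cite{CZ} treated the third order operator on $\Sp^2$ and deduced an Ache--Chang \cite{AC} trace inequality on the three-ball.

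Let $n\ge1$, $s>n/2$ and $\sigma=s-n/2$. Branson's operator $P_{2s}$ on $\Sp^n$ \cite{Branson} multiplies spherical harmonics of degree $k$ by
\begin{equation}\label{mu}
\mu_k=\frac{\Gamma(k+\frac n2+s)}{\Gamma(k+\frac n2-s)}=\frac{\Gamma(k+n+\sigma)}{\Gamma(k-\sigma)}.
\end{equation}
For real-valued $u,v\in H^s(\Sp^n)$ and $q>0$ put
\[
E[u,v]=\int_{\Sp^n}v\,P_{2s}u\,\ud V,\qquad E[u]=E[u,u],\qquad \|u^{-1}\|_q=\Big(\int_{\Sp^n}|u|^{-q}\,\ud V\Big)^{1/q}\in(0,\infty].
\]
The reverse Sobolev inequality of order $2s$ asserts that the conformal invariant
\[
Y^+_{2s}(\Sp^n)=\inf_{0<u\in H^s(\Sp^n)}E[u]\,\|u^{-1}\|_{n/\sigma}^2
\]
is finite. This is trivial when $\sigma$ is an integer, since then all $\mu_k\ge0$. For the other orders the known results are summarized by the following theorem of Frank, K\"onig and Tang \cite{FKT}.

\begin{thmA}
Let $n\ge1$ and $\sigma\notin\N$.
\begin{enumerate}
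\item[(1)] If $\sigma<2$, then $Y^+_{2s}(\Sp^n)=\mu_0|\Sp^n|^{2s/n}$, and constants are minimizers.
\item[(2)] If $\sigma>2$, then no positive function is a minimizer. If moreover $n\ge2$, then $Y^+_{2s}(\Sp^n)=-\infty$.
\end{enumerate}
\end{thmA}

One case remains undecided in \cite{FKT}: \emph{does the reverse Sobolev inequality hold on the circle when $\sigma>2$?} The difficulty is that constants are unstable in this range, as Hang \cite{Hang} observed for integer $s$, and that nonnegative functions with zeros can have negative energy. So there is no candidate minimizer, and the usual compactness argument breaks down. We show that the inequality is nevertheless true, even for functions that change sign.

\begin{thm}\label{thm:circle}
For every $s>1/2$ there is a constant $C_s$ such that
\begin{equation}\label{ineq:circle}
-C_s\Big(\int_{\Sp^1}|u|^{-\frac{2}{2s-1}}\,\ud\theta\Big)^{1-2s}\le\int_{\Sp^1}u\,P_{2s}u\,\ud\theta\qquad\text{for all }u\in H^s(\Sp^1).
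\end{equation}
If $\sigma=s-\frac12>2$ is not an integer, then $-\infty<Y^+_{2s}(\Sp^1)<0$, and this value is attained by a nonnegative function. Every such minimizer has at least $\lfloor\sigma\rfloor$ zeros, counted with multiplicity.
\end{thm}

Together with Theorem A, this decides the validity of the inequality for all $n$ and $s$. We do not compute the value of $Y^+_{2s}(\Sp^1)$ for $\sigma>2$; Remark \ref{rem:size} shows that it is far from the value at constants.

The contrast between $n=1$ and $n\ge2$ is explained by a result that covers all exponents. Write $H^s_+(\Sp^n)$ for the nonnegative functions in $H^s(\Sp^n)$, and let $(\X,\kappa)$ be either of the pairs
\begin{equation}\label{pairs}
\big(H^s(\Sp^n),\ \lfloor\sigma\rfloor\big),\qquad\big(H^s_+(\Sp^n),\ 2\lfloor\sigma/2\rfloor\big).
\end{equation}

\begin{thm}\label{thm:range}
Let $n\ge1$, $\sigma\notin\N$ and $\kappa\ge1$. For $q>0$ set
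\[
\Lambda(q)=\sup\big\{-E[u]\,\|u^{-1}\|_q^2\ \big|\ u\in\X,\ E[u]<0\big\}.
\]
\begin{enumerate}
\item[(1)] $\Lambda(q)>0$, and $\Lambda(q)<\infty$ if and only if $q\le n/\sigma$ and $q<1/\kappa$.
\item[(2)] If $n\ge2$, a weak type estimate holds at the endpoint $q=1/\kappa$: there is $C=C(n,s)$ such that for all $u\in\X$ with $E[u]<0$ and all $t>0$,
\[
\big|\{|u|<t\}\big|\le C\Big(\frac{t^2}{|E[u]|}\Big)^{\frac1{2\kappa}}.
\]
\item[(3)] Whenever $\Lambda(q)$ is finite it is attained, and every maximizer has a zero.
\end{enumerate}
\end{thm}

Since $\kappa<\sigma<2\kappa$, the condition in (1) reads $q\le1/\sigma$ on the circle and $q<1/\kappa$ in higher dimensions. For example, for $P_7$ on $\Sp^2$ and nonnegative functions, the inequality holds exactly when $q<1/2$, while the conformal exponent is $4/5$.

There is also a conformally invariant inequality that holds in all dimensions. The $Q$-curvature of order $2s$ of $g=u^{-2/\sigma}g_{\Sp^n}$ is $Q_g=-\sigma^{-1}u^{1+n/\sigma}P_{2s}u$, so that $\int Q_g\,\ud V_g=-\sigma^{-1}E[u]$. Theorem A says that for $n\ge2$ and non-integer $\sigma>2$, a positive lower bound on this integral does not control the volume. It does control the diameter.

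\begin{thm}\label{thm:diam}
Let $n\ge1$, $\sigma\notin\N$ and $\kappa=2\lfloor\sigma/2\rfloor$. There is $C=C(n,s)$ with the following property. If $g\in[g_{\Sp^n}]$ and $\int Q_g\,\ud V_g\ge1$, then for some conformal diffeomorphism $\psi$ of $\Sp^n$,
\[
d_{\psi^*g}(x,y)\le C|x-y|^{1-\kappa/\sigma}\qquad\text{for all }x,y\in\Sp^n.
\]
In particular these metrics form a precompact family in the Gromov--Hausdorff topology, and
\[
\sup_{g\in[g_{\Sp^n}]}\diam(\Sp^n,g)^{2s-n}\int_{\Sp^n}Q_g\,\ud V_g<\infty.
\]
\end{thm}

The same circle of ideas applies to closed manifolds. For the Paneitz operator on a three-manifold, Hang and Yang \cite{HY1} (see also \cite{HY2,HY3}) asked when the analogous infimum $Y_4(g)$ is finite. They showed that it is necessary that $E[v]\ge0$ for all $v\ge0$ with a zero, which is their condition NN$^+$. They also showed that the strict form of this condition is sufficient. We close the gap between the two.

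\begin{thm}\label{thm:manifold}
Let $(M^n,g)$ be closed and connected, let $\sigma=s-n/2\in(0,1)\cup(1,2)$, and let $E$ be any bounded symmetric bilinear form on $H^s(M)$. The following are equivalent.
\begin{enumerate}
\item[(i)] $E[v]\ge0$ for every $0\le v\in H^s(M)$ that has a zero.
\item[(ii)] $E[u]\,\|u^{-1}\|_{n/\sigma}^2$ is bounded below over $0<u\in H^s(M)$.
\item[(iii)] $E[u]\diam(M,u^{-2/\sigma}g)^{2\sigma}$ is bounded below over $0<u\in H^s(M)$.
\end{enumerate}
In particular, a closed three-manifold has $Y_4(g)>-\infty$ if and only if it satisfies NN$^+$.
\end{thm}

Our starting point is the argument of Chen and Zhang \cite[Section 5]{CZ}. They show by stereographic projection that a function vanishing at a point has nonnegative energy, identify the case of equality, and then repair a degenerating sequence by a conformal transformation. This scheme goes back to \cite{HY1,Hang} and is also used in \cite{FKT}. In all these works it ends with a positive limit function, which is impossible for $\sigma>2$. We keep the zeros and instead control their order. The additional ingredients are the use of \emph{two} vanishing points, a normalization of jets modelled on Hersch's lemma \cite{Hersch}, and a classical sublevel set estimate \cite{CCW}.

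For further results in the range $\sigma<2$ see \cite{GYZ,Konig}. Reverse inequalities for the $\sigma_k$-curvatures are studied in \cite{GWW}, and volume bounds under pointwise assumptions on the $Q$-curvature in \cite{JLW}.

Section \ref{S2} collects standard facts, and Section \ref{S3} sketches the proof of Theorem \ref{thm:circle}. Section \ref{S4} contains the conformal normalization, from which the inequalities on spheres are derived in Section \ref{S5}. Closed manifolds are treated in Section \ref{S6}, and extremal functions in Section \ref{S7}.

\section{Background}\label{S2}

Except in Section \ref{S6}, we work on $\Sp^n$ with $\sigma\notin\N$. We put $m=\lfloor\sigma\rfloor$ and fix one of the pairs \eqref{pairs}, allowing $\kappa=0$ unless stated otherwise. Positive constants $c,C$ depend only on $n$, $s$ and $q$. We write $N,S$ for the poles, $B_r(p)=\{x\in\Sp^n:|x-p|<r\}$, and $I:\R^n\to\Sp^n\setminus\{S\}$ for the inverse stereographic projection, with $I(0)=N$.

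\subsection{The operator $P_{2s}$ and the conformal group}

By \eqref{mu}, no $\mu_k$ vanishes, $\mu_k\sim k^{2s}$ as $k\to\infty$, and
\begin{equation}\label{sign}
\mu_k<0\quad\Longleftrightarrow\quad k\in\{m,m-2,m-4,\dots\}.
\end{equation}
Thus $E$ differs from the square of an equivalent norm on $H^s(\Sp^n)$ by a form of finite rank. Hence $E$ is weakly lower semicontinuous, and
\begin{equation}\label{garding}
c\|u\|_{H^s}^2-C\|u\|_{L^2}^2\le E[u]\le C\|u\|^2_{H^s}.
\end{equation}
The space $H^s(\Sp^n)$ embeds in $C^{m,\sigma-m}(\Sp^n)$, and therefore compactly in $C^m(\Sp^n)$.

For $b$ in the open unit ball $\B^{n+1}$, the map
\[
\psi_b(x)=\frac{(1-|b|^2)(x-b)}{|x-b|^2}-b
\]
is a conformal diffeomorphism of $\Sp^n$. Its inverse is $\psi_{-b}$, and $\psi_b^*g_{\Sp^n}=J_b^2g_{\Sp^n}$ with $J_b(x)=(1-|b|^2)/|x-b|^2$. Define
\[
u_b=J_b^{-\sigma}\,u\circ\psi_b,\qquad u^\sharp(y)=\Big(\frac{1+|y|^2}2\Big)^{\sigma}u(I(y)).
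\]
If $b=|b|N$, then $I^{-1}\circ\psi_b\circ I$ is the dilation by $\tau=(1+|b|)/(1-|b|)$, and
\begin{equation}\label{dilation}
(u_b)^\sharp(y)=\tau^{-\sigma}u^\sharp(\tau y).
\end{equation}
If $w=u_b$, equivalently $u=w_{-b}$, a change of variables gives
\begin{equation}\label{change}
\int_{\Sp^n}|u|^{-q}\,\ud V=\int_{\Sp^n}|w|^{-q}J_b^{\,n-q\sigma}\,\ud V.
\end{equation}

\begin{lem}\label{lem:cov}
We have $E[u_b]=E[u]$ for all $u\in H^s(\Sp^n)$. For $u\in C_c^\infty(\Sp^n\setminus\{S\})$,
\begin{equation}\label{flatenergy}
E[u]=\|u^\sharp\|_{\dot H^s}^2:=\int_{\R^n}|\xi|^{2s}|\widehat{u^\sharp}(\xi)|^2\,\ud\xi .
\end{equation}
\end{lem}

\begin{proof}
For $0<s<n/2$ these are the classical covariance laws of $P_{2s}$; see \cite{Lieb,Beckner,Branson}. Fix a smooth $u$ and extend the forms complex bilinearly. All terms are then holomorphic in $s$ for $\operatorname{Re}s>0$, because the spherical harmonic coefficients and the Fourier transform decay rapidly, locally uniformly in $s$. So the identities hold for all $s>0$. The first extends to $H^s(\Sp^n)$ by density.
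\end{proof}

\subsection{Sublevel sets in one variable}

The next estimate is well known, see \cite{CCW}. We recall the short proof.

\begin{lem}\label{lem:sub}
Let $k\ge1$, and let $f$ be a $C^k$ function on a compact interval with $|f^{(k)}|\ge a>0$. Then $|\{|f|\le t\}|\le C_k(t/a)^{1/k}$ for all $t>0$.
\end{lem}

\begin{proof}
Let $F=\{|f|\le t\}$ have measure $\ell>0$. Choose $y_0<\dots<y_k$ in $F$ with $|F\cap(-\infty,y_i]|=(i+1)\ell/(k+1)$. Their mutual distances are at least $\ell/(k+1)$. The mean value theorem for divided differences gives
\[
\frac a{k!}\le\Big|\sum_{i=0}^k\frac{f(y_i)}{\prod_{j\ne i}(y_i-y_j)}\Big|\le(k+1)\,t\Big(\frac{k+1}{\ell}\Big)^k. \qedhere
\]
\end{proof}

\section{The inequality on the circle: outline of the proof}\label{S3}

Only functions with $E[u]<0$ matter in \eqref{ineq:circle}. Call $p$ a \emph{flat point} of $u$ if $\nabla^ju(p)=0$ for $0\le j\le m$. The proof has three steps.

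\emph{Step 1.} A function with a flat point has $E[u]\ge0$. A nonzero function with two flat points has $E[u]>0$.

\emph{Step 2.} By compactness, a function of negative energy can be nearly flat only inside one small cap. If every conformal image $u_b$ had such a cap, the caps would define a vector field on $\B^{n+1}$ contradicting Brouwer's theorem. So some $u_b$ is uniformly far from having a flat point.

\emph{Step 3.} The zeros of this $u_b$ have order at most $m$, with uniform bounds. Since $m<\sigma$, Lemma \ref{lem:sub} bounds the integral of $|u_b|^{-1/\sigma}$ along suitable curves. On the circle this is the conformally invariant integral in \eqref{ineq:circle}. In higher dimensions it bounds distances, but not the volume.

\section{Flat points and a conformal normalization}\label{S4}

\subsection{The energy of a function with flat points}

For $n=2$ and $s=3/2$, the first part of the next statement is in \cite[Proposition 5.1]{CZ}; see also \cite{Hang,FKT}.

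\begin{prop}\label{prop:flat}
Suppose $S$ is a flat point of $u\in H^s(\Sp^n)$. Then $E[u]\ge0$, and $E[u]=0$ only if $u^\sharp$ is a polynomial of degree at most $m$. Consequently, a function with two distinct flat points and $E[u]\le0$ vanishes identically.
\end{prop}

\begin{proof}
Let $T\in H^{-s}(\Sp^n)$ annihilate $C_c^\infty(\Sp^n\setminus\{S\})$. In local coordinates at $S$, $T$ is a finite combination of derivatives of the Dirac mass. Its Fourier transform is a polynomial in $L^2((1+|\xi|^2)^{-s}\ud\xi)$, so it has degree less than $\sigma$. Hence $T$ involves only derivatives of order at most $m$, and $T(u)=0$. By the Hahn--Banach theorem there are $u_j\in C_c^\infty(\Sp^n\setminus\{S\})$ with $u_j\to u$ in $H^s$. Now \eqref{flatenergy} gives
\[
E[u]=\lim_{j\to\infty}\|u_j^\sharp\|^2_{\dot H^s}\ge0 .
\]

For $|\beta|=m$ and $y,h\in\R^n$, Fourier inversion and the Cauchy--Schwarz inequality yield
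\[
|\partial^\beta u_j^\sharp(y+h)-\partial^\beta u_j^\sharp(y)|\le C\Big(\int_{\R^n}\frac{|e^{ih\cdot\xi}-1|^2}{|\xi|^{n+2(\sigma-m)}}\,\ud\xi\Big)^{1/2}\|u_j^\sharp\|_{\dot H^s}.
\]
The integral is finite because $0<\sigma-m<1$. Also $u_j^\sharp\to u^\sharp$ in $C^m_{\rm loc}(\R^n)$. So if $E[u]=0$, every $\partial^\beta u^\sharp$ with $|\beta|=m$ is constant.

For the last assertion, rotate one of the two flat points to $S$. Then $u^\sharp$ is a polynomial of degree at most $m$ whose $m$-jet vanishes at some point, so $u^\sharp=0$.
\end{proof}

\subsection{Choosing a conformal image}

For $u\in\X$ put
\[
\nu_u(x)=\sum_{j=0}^\kappa|\nabla^ju(x)|.
\]
Then $\nu_u(p)=0$ if and only if $p$ is a flat point. This is clear if $\kappa=m$. Otherwise $u\ge0$ and $m=\kappa+1$ is odd. In that case, if $\nu_u(p)=0$, the Taylor polynomial of order $m$ at $p$ is homogeneous of odd degree and nonnegative, hence zero.

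By \eqref{garding} and the lower semicontinuity of $E$, the set
\[
\K=\{w\in\X\mid E[w]\le0,\ \|w\|_{L^2}=1\}
\]
is bounded in $H^s$ and compact in $C^m(\Sp^n)$.

\begin{prop}\label{prop:normal}
There is $c_0=c_0(n,s)>0$ such that for every $u\in\X$ with $E[u]<0$ one can find $b\in\B^{n+1}$ with
\[
\frac{u_b}{\|u_b\|_{L^2}}\in\G:=\big\{w\in\K\ \big|\ \nu_w\ge c_0\ \text{on }\Sp^n\big\}.
\]
\end{prop}

\begin{proof}
We can choose $c_0>0$ so that for all $w\in\K$,
\begin{equation}\label{cap}
\nu_w(x)<c_0\ \text{ and }\ \nu_w(y)<c_0\quad\Longrightarrow\quad x\cdot y>0 .
\end{equation}
If not, the compactness of $\K$ would produce $w\in\K$ with two flat points $x,y$ satisfying $x\cdot y\le0$. This contradicts Proposition \ref{prop:flat}.

Let $u\in\X$ with $E[u]<0$. By Lemma \ref{lem:cov}, $w^b=u_b/\|u_b\|_{L^2}$ belongs to $\K$, and $b\mapsto w^b$ is continuous into $C^m(\Sp^n)$. Suppose that no $w^b$ lies in $\G$, and consider the continuous vector field
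\[
X(b)=\int_{\Sp^n}\big(c_0-\nu_{w^b}(x)\big)_+\,x\,\ud V(x),\qquad b\in\B^{n+1}.
\]
For each $b$ the open set $\{\nu_{w^b}<c_0\}$ is nonempty. By \eqref{cap},
\begin{equation}\label{outward}
X(b)\cdot y>0\qquad\text{whenever }\nu_{w^b}(y)<c_0 .
\end{equation}
In particular $X$ has no zero.

Next, rotate $b/|b|$ to $N$ and differentiate \eqref{dilation} at $y=0$. This gives
\[
\nu_{u_b}(b/|b|)\le C\tau^{m-\sigma}\|u\|_{C^m}\longrightarrow0\qquad\text{as }|b|\to1 .
\]
On the other hand, \eqref{garding} and Lemma \ref{lem:cov} show that
\begin{equation}\label{L2}
-E[u]\le C\|u_b\|_{L^2}^2\qquad\text{for all }b .
\end{equation}
So $\nu_{w^b}(b/|b|)<c_0$ on the sphere $|b|=\rho$ when $\rho$ is close to $1$, and there $X(b)\cdot b>0$ by \eqref{outward}. By Brouwer's theorem $X$ has a zero in $\{|b|<\rho\}$, a contradiction.
\end{proof}

The set $\G$ is compact in $C^m(\Sp^n)$ and invariant under rotations.

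\subsection{Zeros of order $\kappa$ do occur}

\begin{lem}\label{lem:example}
If $\kappa\ge1$, there is $u\in\X$ with $E[u]<0$ and $u^\sharp(y)=(y_1-1)^\kappa$ for $|y|\le2$.
\end{lem}

\begin{proof}
Define $v\in C^0(\Sp^n)$ by $v^\sharp(y)=(y_1-1)^\kappa$ and $v(S)=0$. Take $\chi\in C_c^\infty(\R^n)$ equal to $1$ near $0$, and define $v_R$ by $v_R^\sharp=\chi(\cdot/R)\,v^\sharp$. Expanding the polynomial and rescaling, we find $\|v_R^\sharp\|_{\dot H^s}\le CR^{\kappa-\sigma}$ for $R\ge1$. Thus $E[v_R]\to0$ as $R\to\infty$, while $v_R\to v$ uniformly. By \eqref{garding}, $v\in H^s$, $v_R\rightharpoonup v$ in $H^s$, and $E[v]\le0$. Moreover, for $\varphi\in C_c^\infty(\Sp^n\setminus\{S\})$,
\[
|E[v,\varphi]|=\lim_{R\to\infty}|E[v_R,\varphi]|\le\lim_{R\to\infty}\|v_R^\sharp\|_{\dot H^s}\|\varphi^\sharp\|_{\dot H^s}=0 .
\]
So the distribution $P_{2s}v$ is supported at $S$.

Suppose this distribution were nonnegative. It would then be a multiple of the Dirac mass at $S$, hence invariant under the isometry of $\Sp^n$ induced by $y\mapsto-y$. Since $P_{2s}$ is injective and commutes with isometries, $v^\sharp$ would be even, which it is not.

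Therefore $E[v,\varphi]<0$ for some smooth $\varphi\ge0$. After multiplying by a cut-off function equal to $1$ near $S$, we may assume that $\varphi=0$ on $I(\{|y|\le2\})$. For small $\ve>0$, the function $u=v+\ve\varphi$ has negative energy. It is nonnegative when $\kappa$ is even, so $u\in\X$.
\end{proof}

\section{Reverse Sobolev inequalities on spheres}\label{S5}

\begin{lem}\label{lem:direction}
There are $c_1>0$ and $r_0\in(0,1]$ with the following property. For each $w\in\G$ there exist $k\in\{0,\dots,\kappa\}$ and a unit vector $e\in\R^n$ such that $f=w\circ I$ satisfies
\[
|\partial_{e'}^kf(y)|\ge c_1\qquad\text{whenever }|y|\le r_0,\ |e'|=1,\ |e'-e|\le r_0 .
\]
\end{lem}

\begin{proof}
The function $w\mapsto\max\{|\partial_e^kf(0)|:k\le\kappa,\ |e|=1\}$ is continuous and positive on the compact set $\G$, so it is at least some $2c_1>0$. The derivatives of $f$ up to order $\kappa$ are uniformly bounded and equicontinuous on $\{|y|\le1\}$. This provides $r_0$.
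\end{proof}

\begin{lem}\label{lem:ball}
Let $\kappa\ge1$. For all $w\in\G$, $p\in\Sp^n$ and $r,t>0$,
\begin{equation}\label{sublevel}
\big|B_r(p)\cap\{|w|\le t\}\big|\le Cr^{n-1}t^{1/\kappa}.
\end{equation}
If $0<q<1/\kappa$, then
\begin{equation}\label{morrey}
\int_{B_r(p)}|w|^{-q}\,\ud V\le Cr^{n-q\kappa}.
\end{equation}
\end{lem}

\begin{proof}
Since $|B_r(p)|\le Cr^{n-1}$ for all $r$, we may assume $t<\min\{c_1,1\}$. By a finite covering and a rotation, we may also assume that $p=N$ and that $r$ is so small that $B_r(N)\subset I(\{|y|\le r\})$ and $r\le r_0$.

Take $k$ and $e$ from Lemma \ref{lem:direction}. If $k=0$, the set in \eqref{sublevel} is empty. If $k\ge1$, Lemma \ref{lem:sub} shows that every line parallel to $e$ meets $\{|y|\le r,\ |f|\le t\}$ in a set of measure at most $Ct^{1/k}\le Ct^{1/\kappa}$. Fubini's theorem gives \eqref{sublevel}. Finally,
\[
\int_{B_r(p)}|w|^{-q}\,\ud V\le C\int_0^\infty t^{-q-1}\min\{r^n,r^{n-1}t^{1/\kappa}\}\,\ud t=Cr^{n-q\kappa}. \qedhere
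\]
\end{proof}

For exponents other than the conformal one we must undo the normalization.

\begin{lem}\label{lem:undo}
Let $\kappa\ge1$, $w\in\G$, $b\in\B^{n+1}$, $u=w_{-b}$ and $\delta=1-|b|$.
\begin{enumerate}
\item[(a)] If $q<1/\kappa$ and $q\le n/\sigma$, then $\int|u|^{-q}\,\ud V\le C\delta^\eta$. Here $\eta=0$ if $q=n/\sigma$, and $\eta=\eta(n,s,q)>0$ otherwise.
\item[(b)] If $n\ge2$, then $|\{|u|<t\}|\le Ct^{1/\kappa}$ for all $t>0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $q=n/\sigma$, part (a) follows from \eqref{change} and \eqref{morrey}. For the other cases, split the sphere into the sets
\[
\Omega_j=\{x\in\Sp^n\mid r_j\le|x-b|<2r_j\},\qquad r_j=2^j\delta\le2,\quad j=0,1,\dots
\]
There are at most $\log_2(4/\delta)$ of them. Each lies in a ball of radius $5r_j$, and $\delta/(4r_j^2)\le J_b\le2\delta/r_j^2$ on $\Omega_j$. If $A>0$ and $A+B>0$, bounding each term by its values at the two ends of the range of $r_j$ gives
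\begin{equation}\label{sum}
\sum_j\delta^Ar_j^B\le C\log_2(4/\delta)\,(\delta^{A+B}+\delta^A)\le C\delta^\eta\qquad\text{for some }\eta>0 .
\end{equation}

(a) Put $A=n-q\sigma>0$. By \eqref{change} and \eqref{morrey},
\[
\int_{\Sp^n}|u|^{-q}\,\ud V\le C\sum_j\delta^Ar_j^{\,n-q\kappa-2A}.
\]
Here $A+B=q(\sigma-\kappa)>0$, so \eqref{sum} applies.

(b) Put $A=n-\sigma/\kappa$, which is positive because $\sigma<2\kappa$ and $n\ge2$. Since $u\circ\psi_b=J_b^\sigma w$, estimate \eqref{sublevel} yields
\[
|\{|u|<t\}|=\int_{\{|w|<tJ_b^{-\sigma}\}}J_b^n\,\ud V\le Ct^{1/\kappa}\sum_j\delta^Ar_j^{\,n-1-2A}.
\]
Here $A+B=\sigma/\kappa-1>0$, so \eqref{sum} applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range} (1) and (2)]
Let $u\in\X$ with $E[u]<0$. Both statements are unchanged when $u$ is multiplied by a positive constant. So by Proposition \ref{prop:normal} we may assume that $u=w_{-b}$ with $w\in\G$. Then $|E[u]|\le C$ by \eqref{L2}. Lemma \ref{lem:undo} now gives part (2), and also $\Lambda(q)<\infty$ when $q\le n/\sigma$ and $q<1/\kappa$.

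Let $w$ now be the function of Lemma \ref{lem:example}. It shows that $\Lambda(q)>0$ for all $q$. If $q\ge1/\kappa$, then $\|w^{-1}\|_q=\infty$, so $\Lambda(q)=\infty$. If $q>n/\sigma$, let $b$ tend to a point of $\Sp^n$. Then $J_b\to0$ almost everywhere, and \eqref{change} and Fatou's lemma give $\|(w_{-b})^{-1}\|_q\to\infty$. Since $E[w_{-b}]=E[w]<0$, again $\Lambda(q)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diam}]
Take $\X=H^s_+(\Sp^n)$ and write $g=u^{-2/\sigma}g_{\Sp^n}$, so that $E[u]\le-\sigma$. Choose $b$ by Proposition \ref{prop:normal} and put $w=u_b/\|u_b\|_{L^2}\in\G$. By \eqref{L2},
\[
\psi_b^*g=u_b^{-2/\sigma}g_{\Sp^n}\le Cw^{-2/\sigma}g_{\Sp^n}.
\]
It suffices to estimate the distance between nearby points, and by a rotation we may take them to be $N$ and $I(y)$ with $0<|y|\le r_0^2/4$.

Let $f,k,e$ be as in Lemma \ref{lem:direction}. Join $0$ to $y$ by two segments through $z=2|y|e/r_0$. Both lie in the ball of radius $r_0$ and have length $\ell\le\min\{1,3|y|/r_0\}$. The first is parallel to $e$. The second is parallel to $e'=(z-y)/|z-y|$, and $|e'-e|\le2|y|/|z|=r_0$. So along each segment the $k$-th derivative of $f$ is at least $c_1$ in absolute value.

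If $k=0$, the integral of $f^{-1/\sigma}$ over such a segment is at most $C\ell$. If $k\ge1$, then by Lemma \ref{lem:sub} and $k<\sigma$ it is at most
\[
C\int_0^\infty t^{-1-1/\sigma}\min\{\ell,t^{1/k}\}\,\ud t=C\ell^{1-k/\sigma}.
\]
In either case $d_{\psi_b^*g}(N,I(y))\le C|y|^{1-\kappa/\sigma}$, as required.

This estimate bounds diameters and covering numbers uniformly, so precompactness follows from Gromov's criterion. The last assertion follows by scaling the metric.
\end{proof}

\section{Reverse Sobolev inequalities on closed manifolds}\label{S6}

Here no conformal group is available. We replace it by a quantitative use of two zeros. In this section constants may depend on $(M,g)$, $s$ and $E$, and $d$ is the distance of $g$.

\begin{prop}\label{prop:twopoint}
Let $s>n/2$, and let $E$ be a bounded symmetric bilinear form on $H^s(M)$ satisfying condition {\rm(i)} of Theorem \ref{thm:manifold}. If $0<u\in H^s(M)$ attains its minimum at $x$, then
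\begin{equation}\label{twopoint}
-E[u]\,d(x,y)^{2\sigma}\le C\,u(x)\,u(y)\qquad\text{for all }y\in M .
\end{equation}
\end{prop}

\begin{proof}
Let $y\ne x$ and $\ve=u(x)$. Fix $r_M>0$ smaller than the injectivity radius, and put $r=\min\{d(x,y)/3,r_M\}\ge c\,d(x,y)$. Take cut-off functions $\chi$ and $\zeta$ with values in $[0,1]$, supported in the disjoint closed balls of radius $r$ about $x$ and $y$ respectively, with $\chi(x)=\zeta(y)=1$. By scaling and interpolation between integer orders, they can be chosen so that
\[
\|\chi\|_{H^s}+\|1-\chi\|_{H^s}+\|\zeta\|_{H^s}\le Cr^{-\sigma}.
\]
Let $t\ge0$ be the largest number for which $v=u-\ve-t\zeta$ is nonnegative. Then $t\le u(y)$ and $v(x)=0$. By maximality, $v$ also vanishes at some point $y'$ of the closed ball about $y$. Write
\[
u=v+\varphi_1+\varphi_2,\qquad\varphi_1=\ve\chi,\qquad\varphi_2=\ve(1-\chi)+t\zeta .
\]
The three terms are nonnegative. Both $v$ and $\varphi_1$ vanish at $y'$, and both $v$ and $\varphi_2$ vanish at $x$. By (i), $E[\alpha v+\beta\varphi_i]\ge0$ for all $\alpha,\beta\ge0$ and $i=1,2$. Hence
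\[
E[v,\varphi_i]\ge-a_0a_i,\qquad\text{where }a_0=E[v]^{1/2},\quad a_i=E[\varphi_i]^{1/2}.
\]
It follows that
\begin{align*}
E[u]&\ge a_0^2+a_1^2+a_2^2-2a_0a_1-2a_0a_2+2E[\varphi_1,\varphi_2]\\
&=(a_0-a_1-a_2)^2-2a_1a_2+2E[\varphi_1,\varphi_2]\ \ge\ -C\|\varphi_1\|_{H^s}\|\varphi_2\|_{H^s}.
\end{align*}
Finally $\|\varphi_1\|_{H^s}\le Cu(x)r^{-\sigma}$, and $\|\varphi_2\|_{H^s}\le Cu(y)r^{-\sigma}$ because $\ve,t\le u(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:manifold}]
Assume (i), and let $u>0$ have $E[u]<0$. Let $\ve=u(x)$ be its minimum, and define $\rho>0$ by $\rho^{2\sigma}=\ve^2/|E[u]|$. Combining \eqref{twopoint} with $u\ge\ve$, we obtain
\[
u(y)^{-1/\sigma}\le C\ve^{-1/\sigma}\min\Big\{1,\frac{\rho^2}{d(x,y)^2}\Big\}.
\]
Geodesic balls of radius $r$ have volume at most $Cr^n$. Therefore
\[
\int_Mu^{-n/\sigma}\,\ud V_g\le C\ve^{-n/\sigma}\rho^n=C|E[u]|^{-n/(2\sigma)},
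\]
which is (ii). Integrating instead along the minimizing $g$-geodesics from $x$ gives
\[
\diam(M,u^{-2/\sigma}g)\le C\ve^{-1/\sigma}\rho=C|E[u]|^{-1/(2\sigma)},
\]
which is (iii).

Conversely, suppose that $v\ge0$, $v(p)=0$ and $E[v]<0$. Then $v\le C_v\,d(p,\cdot)^\sigma$. For $\sigma<1$ this is the Sobolev embedding, and for $1<\sigma<2$ we use in addition that $\nabla v(p)=0$. As $\ve\downarrow0$, both the volume and the diameter of $(v+\ve)^{-2/\sigma}g$ therefore tend to infinity, while $E[v+\ve]\to E[v]<0$. So (ii) and (iii) fail.

The statement on $Y_4(g)$ is the case $n=3$, $s=2$, with $E$ the energy of the Paneitz operator.
\end{proof}

The theorem applies equally to the GJMS operators of orders $n+1$ and $n+3$ on closed manifolds of odd dimension $n\ge3$.

\section{Extremal functions on spheres}\label{S7}

Throughout this section $\kappa\ge1$ and $\Lambda(q)<\infty$, except in the proof of \eqref{ineq:circle}.

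\begin{prop}\label{prop:exist}
The supremum $\Lambda(q)$ is attained.
\end{prop}

\begin{proof}
Let $u_j$ be a maximizing sequence. By Proposition \ref{prop:normal} we may assume that $u_j=(w_j)_{-b_j}$ with $w_j\in\G$. If $q=n/\sigma$, the functional is conformally invariant, and we may take $b_j=0$. If $q<n/\sigma$, then $|E[u_j]|\le C$ and $\Lambda(q)>0$ force $\|u_j^{-1}\|_q$ to stay away from $0$. By Lemma \ref{lem:undo}(a), $|b_j|$ then stays away from $1$.

After passing to a subsequence, $b_j\to b\in\B^{n+1}$, and $w_j\to w\in\G$ in $C^m$ and weakly in $H^s$. By \eqref{sublevel}, $w\ne0$ almost everywhere. By \eqref{morrey} with a slightly larger exponent, the functions $|w_j|^{-q}$ are uniformly integrable. So they converge to $|w|^{-q}$ in $L^1$. For $u=w_{-b}$, formula \eqref{change} gives $\|u_j^{-1}\|_q\to\|u^{-1}\|_q$. Since also $E[u]=E[w]\le\liminf E[u_j]$, the function $u$ is a maximizer.
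\end{proof}

Let $\mathcal V$ be the span of the spherical harmonics of degrees $m,m-2,\dots$. By \eqref{sign}, $E$ is negative definite on $\mathcal V$.

\begin{prop}\label{prop:zeros}
If $u$ attains $\Lambda(q)$, then the space
\[
\mathcal V_u=\{\varphi\in\mathcal V\mid|\varphi|\le A|u|\ \text{for some }A>0\}
\]
has dimension at most one.
\end{prop}

\begin{proof}
Otherwise there is a nonzero $\varphi\in\mathcal V$ with $E[u,\varphi]=0$ and $|\varphi|\le|u|/2$. Then $u\pm\varphi\in\X$ and
\[
E[u\pm\varphi]=E[u]+E[\varphi]<E[u]<0 .
\]
By convexity, $|u+\varphi|^{-q}+|u-\varphi|^{-q}\ge2|u|^{-q}$. So $\|(u\pm\varphi)^{-1}\|_q\ge\|u^{-1}\|_q$ for one choice of sign. This contradicts the maximality of $u$.
\end{proof}

If a maximizer $u$ had no zero, then $\mathcal V_u=\mathcal V$, which has dimension at least two because $m\ge1$. Together with Proposition \ref{prop:exist}, this proves Theorem \ref{thm:range}(3).

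\medskip
\noindent\textbf{Completion of the proof of Theorem \ref{thm:circle}.}
If $\sigma$ is an integer or $E[u]\ge0$, inequality \eqref{ineq:circle} is trivial. For non-integer $\sigma>1$ it is Theorem \ref{thm:range}(1) with $\X=H^s(\Sp^1)$ and $q=1/\sigma$. For $\sigma<1$ we have $\kappa=0$, so $|w|\ge c_0$ for all $w\in\G$, and \eqref{ineq:circle} follows from Proposition \ref{prop:normal}, \eqref{change} and \eqref{L2}.

Now let $\sigma>2$ be a non-integer, and take $\X=H^s_+(\Sp^1)$ and $q=1/\sigma$. For $u\in\X$ and $\ve\downarrow0$ we have $E[u+\ve]\to E[u]$, and $\|(u+\ve)^{-1}\|_q\to\|u^{-1}\|_q$ by monotone convergence. Hence
\[
Y^+_{2s}(\Sp^1)=-\Lambda(1/\sigma)\in(-\infty,0),
\]
and this value is attained in $\X$ by Proposition \ref{prop:exist}.

A minimizer $u$ has negative energy, so it has no flat point by Proposition \ref{prop:flat}. Its zeros $x_i$ are therefore finite in number, and at each of them the first nonvanishing derivative has some order $k_i\le m$. Every $\varphi\in\mathcal V$ that vanishes to order $k_i$ at each $x_i$ belongs to $\mathcal V_u$. On the circle $\dim\mathcal V=m+1$, so Proposition \ref{prop:zeros} gives $m+1-\sum k_i\le1$. That is, $\sum k_i\ge m$. \hfill$\Box$

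\medskip

As an application we record the first previously unknown case in which $P_{2s}$ is a differential operator. For $n=1$ and $s=3$ we have $\mu_k=(k^2-\frac14)(k^2-\frac94)(k^2-\frac{25}4)$, and Theorem \ref{thm:circle} reads as follows.

\begin{cor}\label{cor:six}
There is a constant $C$ such that for all $u\in H^3(\Sp^1)$,
\[
\int_{\Sp^1}\Big((u''')^2-\frac{35}{4}(u'')^2+\frac{259}{16}(u')^2-\frac{225}{64}u^2\Big)\ud\theta\ \ge\ -C\Big(\int_{\Sp^1}|u|^{-2/5}\,\ud\theta\Big)^{-5}.
\]
Among nonnegative functions the best constant is attained, and every extremal function has a double zero.
\end{cor}

\begin{rem}\label{rem:size}
In Corollary \ref{cor:six}, the function $u=1$ requires $C\ge\frac{225}{64}(2\pi)^6$. The function $u=\cos^2\theta$ requires
\[
C\ge\frac{1395}{512}\Big(\frac{\Gamma(1/10)}{\sqrt\pi\,\Gamma(3/5)}\Big)^5(2\pi)^6,
\]
which is more than $400$ times larger.
\end{rem}

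\end{document}
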